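\documentclass[aps,prl,floatfix,nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}

\begin{document}

\title{Solar axion limits from the Sudbury Neutrino Observatory\\ for any ratio of nucleon couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The existing limit on solar axions from deuteron breakup at the Sudbury Neutrino Observatory (SNO) constrains only the difference of the neutron and proton couplings, and is lost when they are equal.
We show that parity-changing transitions remove this blind direction.
Axions are emitted in P-wave $p+d$ capture, at a rate that Wigner symmetry ties to the measured E1 rate, and they break up deuterons into the ${}^1P_1$ continuum.
We also tighten the allowed breakup rate by a factor of 2.9, by taking the ${}^8$B neutrino flux from Super-Kamiokande and JUNO in place of a solar model.
At 95\% C.L. we find $|g_{an}|,|g_{ap}|<4.5\times10^{-4}$~GeV$^{-1}$ for any ratio of the couplings and axion masses up to 5~MeV.
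For equal couplings and masses above 0.5~MeV this is more than 300 times below the best previous laboratory limit that uses nucleon couplings alone.
The isovector limit for sub-MeV masses improves from $2\times10^{-5}$ to $1.5\times10^{-5}$~GeV$^{-1}$.
We estimate that the exclusion survives absorption in the Sun up to at least $10^{-2}$~GeV$^{-1}$.
\end{abstract}

\maketitle

\textbf{Introduction.}
Light pseudoscalars appear whenever an approximate chiral symmetry is spontaneously broken, and the axion of the Peccei-Quinn mechanism is the best known example beyond the Standard Model \cite{PQ,Weinberg,Wilczek}.
Most searches use its coupling to photons.
Here we consider an axion-like particle of arbitrary mass $m_a$ that interacts only with nucleons,
\begin{equation}
	\mathcal{L}=\frac{1}{2}\,\partial_\mu a\left(g_{an}\,\overline n\gamma^\mu\gamma_5n+g_{ap}\,\overline p\gamma^\mu\gamma_5 p\right),
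	\label{eq:L}
\end{equation}
and lives long enough to travel from the Sun to the Earth.
The isoscalar and isovector couplings are $g_1=(g_{an}+g_{ap})/2$ and $g_3=(g_{an}-g_{ap})/2$.
In numerical formulae all couplings are in GeV$^{-1}$.

Axions with large couplings are trapped in a supernova core and escape the SN1987A cooling bound.
The absence of extra events in Kamiokande-II constrains this regime \cite{Engel,Lella}, but absorption by nuclei in the progenitor has recently been found to weaken that argument considerably \cite{Haxton}.
Meson decays give limits that depend on the underlying quark and gluon couplings, and we do not use them.
Resonant absorption of nuclear lines tests \eqref{eq:L} directly.
The solar ${}^{83}$Kr line \cite{Kr} and the Galactic ${}^{23}$Na line \cite{Haxton,NEON} reach couplings near $10^{-6}$~GeV$^{-1}$, and the solar ${}^7$Li line gives a weaker limit \cite{Li7}.
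These searches end at masses of 9.4, 440 and 478~keV respectively.

At higher masses the leading direct limit is due to Bhusal, Houston and Li \cite{BHL}.
They combined the 5.5~MeV solar line \cite{RS} with deuteron breakup \cite{Weinberg},
\begin{equation}
	p+d\to{}^3\mathrm{He}+a\,,\qquad a+d\to n+p\,,
	\label{eq:processes}
\end{equation}
and used SNO data to exclude $2\times10^{-5}<|g_3|\lesssim10^{-3}$.
Haxton \textit{et al.} have since re-evaluated the isovector cross section \cite{Haxton}, and Li, Liu and Song have covered larger proton couplings with reactor data on heavy water \cite{LLS}.
All of these breakup limits vanish at $g_{an}=g_{ap}$.
For that case Ref.~\cite{LLS} turned to the conversion of reactor axions into photons on nuclei, which excludes $|g_1|\gtrsim0.14$--$0.2$ at 90\% C.L. for $m_a\lesssim4.45$~MeV (their $C_{aN}$ is $g_1/2$).

The blind direction exists only at lowest order in the multipole expansion.
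At the next order both reactions in \eqref{eq:processes} have isoscalar amplitudes, whose spatial matrix elements are those of electric dipole transitions and can be normalised to data.
We first obtain this flux and cross section, then derive a sharper limit on the breakup rate in SNO, and finally examine absorption in the Sun.

\textbf{Solar axion flux.}
Let the axion have energy $\omega$, momentum $q$ along $z$ and velocity $\beta=q/\omega$, and let $m$ be the nucleon mass.
The non-relativistic reduction of \eqref{eq:L} contains the spin current and the axial charge \cite{Donnelly,Haxton},
\begin{equation}
	H_I=-\frac12\sum_j g_j\left(\vec\sigma_j\cdot\vec\nabla a+\dot a\,\frac{\vec\sigma_j\cdot\vec p_j}{m}\right),
\end{equation}
where $g_j$ is $g_{an}$ or $g_{ap}$.
Expanding the plane wave in a unit volume, the operator for absorption is $-i(O_++O_-)/\sqrt{8\omega}$, with
\begin{align}
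	O_+&=q\sum_j g_j\sigma_j^z\,,\\
	O_-&=\sum_j g_j\left(iq^2\sigma^z_j z_j-\frac{\omega}{m}\,\vec\sigma_j\cdot\vec p_j\right).
	\label{eq:Ominus}
\end{align}
Emission is described by the adjoint.
Positions and momenta refer to the nuclear centre of mass, so $\sum_j\vec p_j=0$.
The two operators have opposite parity and do not interfere in total rates.

In the Sun essentially every deuteron captures a proton, releasing $\omega=5.49$~MeV.
The capture rate is therefore fixed by the $pp$ neutrino flux, $\phi_{pp}=6.0\times10^{10}$~cm$^{-2}$s$^{-1}$.
At 1~keV about 55\% of captures are S-wave M1 transitions and 45\% are P-wave E1 transitions \cite{Schmid}, and the P-wave share grows with energy.
Earlier work kept only $O_+$ and neglected its isoscalar part, which gives \cite{Borexino,BHL}
\begin{equation}
	\phi_S=2.85\times10^{10}\,g_3^2\,\beta^3\ \mathrm{cm}^{-2}\mathrm{s}^{-1}\,.
	\label{eq:phiS}
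\end{equation}

For the P wave we work in the limit of Wigner symmetry \cite{Wigner}, where nuclear forces do not depend on spin or isospin.
The ${}^3$He state is then $\varphi\,\xi_A$, with $\varphi$ symmetric in all three positions and $\xi_A$ antisymmetric in spin and isospin.
The initial state is the antisymmetrisation of $\chi\,\xi_d(12)\,\xi_p(3)$.
Here $\chi$ is the full spatial scattering solution, including the Coulomb barrier and rescattering, and it is symmetric under $1\leftrightarrow2$.
This limit predicts that E1 capture occurs only in the spin-doublet channel, which is indeed dominant in realistic calculations \cite{Viviani}.

The symmetry of $\varphi$ and $\chi$, together with $\sum_j\vec p_j=0$, implies
\begin{equation}
	\langle\varphi|\vec p_1|\chi\rangle=\langle\varphi|\vec p_2|\chi\rangle=-\tfrac12\langle\varphi|\vec p_3|\chi\rangle\,.
\end{equation}
For any one-nucleon spin-isospin matrix $T$ we then have
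\begin{align}
	\Big\langle f\Big|\sum_jT_j\vec p_j\Big|i\Big\rangle&=\sqrt3\,\langle\varphi|\vec p_3|\chi\rangle\,\langle\xi_A|D|\xi_d\xi_p\rangle\,,\nonumber\\
	D&=T_3-\tfrac12(T_1+T_2)\,.
	\label{eq:factor}
\end{align}
The convection current that emits photons has $T$ equal to the nucleon charge, while the axial charge has $T=g\vec\sigma$.
The three-body matrix element is common to both and cancels in their ratio.

After summing over spins, the three components of $\vec\sigma$ have equal weight and do not interfere, so it suffices to evaluate $T=g\sigma^z$.
A spin-up ${}^3$He nucleus contains $p^\uparrow$, $p^\downarrow$ and $n^\uparrow$, and it can be reached from two initial states.
The first is $p^\downarrow$ incident on a deuteron with $S_z=1$, for which $D=-(3g_{ap}+g_{an})/2$.
The second is $p^\uparrow$ incident on a deuteron with $S_z=0$.
Only the $p^\downarrow n^\uparrow$ component of this deuteron contributes, so it has half the weight, and $D=(3g_{ap}-g_{an})/2$.
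For the photon $D=1/2$ in both cases.
The ratio of the spin sums is
\begin{equation}
	\frac{2(3g_{ap}+g_{an})^2+(3g_{ap}-g_{an})^2}{3}=4\left(g_1^2+2g_{ap}^2\right),
\end{equation}
which vanishes only when both couplings do.

The $x$ and $y$ terms of \eqref{eq:Ominus} match the two photon polarisations, with the vertex factor $e/m$ replaced by $\omega/2m$.
The $z$ term adds a non-negative rate, which we drop.
Including the phase space ratio $\beta$,
\begin{equation}
	\frac{\Gamma_a}{\Gamma_{E1}}\geq\kappa\,\beta\,\frac{\omega^2}{e^2}\left(g_1^2+2g_{ap}^2\right),
	\label{eq:ratio}
\end{equation}
where $e^2=4\pi/137$ and $\kappa$ is the ratio of the convection-current rate to the full E1 rate.
This factor is needed because the full rate, which Siegert's theorem gives in terms of the dipole operator, includes charged-pion exchange currents that the isoscalar axial charge lacks.

To estimate $\kappa$ we describe a two-body bound state of reduced mass $\mu$ by the Hulth\'en function $u(r)=C(e^{-\gamma r}-e^{-\Lambda r})$.
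In momentum space,
\begin{equation}
	\psi(k)=\sqrt{4\pi}\,C\,\frac{1-\epsilon}{k^2+\gamma^2}\,,\qquad\epsilon=\frac{k^2+\gamma^2}{k^2+\Lambda^2}\,.
	\label{eq:hulthen}
\end{equation}
Using $\langle\vec k|\vec r|\psi\rangle=i\vec\nabla_k\psi$ and $k^2+\gamma^2=2\mu\omega$, we find
\begin{equation}
	i\mu\omega\,\langle\vec k|\vec r|\psi\rangle=(1+\epsilon)\,\langle\vec k|\vec p|\psi\rangle\,,
	\label{eq:siegert}
\end{equation}
so that $\kappa=(1+\epsilon)^{-2}$.
The $p$--$d$ overlap of ${}^3$He has $\gamma=0.42$~fm$^{-1}$, $C\simeq2.1$~fm$^{-1/2}$ and norm $1.3$ \cite{Brida}.
These fix $\Lambda\simeq1.03$~fm$^{-1}$ and give $\kappa\simeq0.74$ at threshold.
We adopt the lower value $\kappa=0.5$.
Multiplying \eqref{eq:ratio} by $0.45\,\phi_{pp}$ gives
\begin{equation}
	\phi_P\geq4.44\times10^{6}\left(g_1^2+2g_{ap}^2\right)\beta\ \mathrm{cm}^{-2}\mathrm{s}^{-1}\,.
	\label{eq:phiP}
\end{equation}

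Here and below, inequalities hold within the stated nuclear approximations.
We assign \eqref{eq:phiP} an uncertainty of a factor of two, mainly from the breaking of Wigner symmetry.
We have also omitted the pion-exchange axial charge.
It is proportional to $g_3$, so it matters only where $\phi_S$ is already much larger than $\phi_P$.

\textbf{Axiodissociation cross section.}
The deuteron has isospin zero, so $g_1$ and $g_3$ lead to final states of different isospin and $\sigma=\sigma_1+\sigma_3$.
The isovector part is dominated by the transition to ${}^1S_0$ induced by $O_+$ \cite{BHL},
\begin{equation}
	\sigma_3=\frac23\,g_3^2\,\frac{mq\,k\gamma}{(k^2+\gamma^2)^2}\,\frac{(1-\gamma a_s)^2}{1+k^2a_s^2}=0.305\,\beta\,g_3^2\,.
	\label{eq:sigma3}
\end{equation}
Now $\gamma=45.7$~MeV is the deuteron binding momentum, $a_s=-23.7$~fm is the singlet scattering length, and $k=55.3$~MeV is the relative momentum of the outgoing nucleons.

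The isoscalar part of $O_+$ is the total spin, which cannot break up an S-wave deuteron.
In $O_-$, however, the two nucleons have opposite positions $\pm\vec r/2$ and momenta $\pm\vec p$.
Equal couplings therefore produce the difference $\vec\Delta=\vec\sigma_p-\vec\sigma_n$,
\begin{equation}
	O_-=g_1\left(\frac{i}{2}\,q^2\Delta^z z-\frac{\omega}{m}\,\vec\Delta\cdot\vec p\right),
\end{equation}
which takes ${}^3S_1$ to ${}^1P_1$.
The ${}^1P_1$ phase shift is only about $-2^\circ$ at this energy, so the final state can be treated as a plane wave.
Equation~\eqref{eq:siegert} with $\mu=m/2$ gives
\begin{align}
	\langle\vec k|O_-|\psi\rangle&=-g_1\frac{\omega}{m}\,\psi(k)\,\vec\Delta\cdot\vec K\,,\nonumber\\
	\vec K&=\vec k-(1+\epsilon)\beta^2k_z\hat z\,.
\end{align}
The triplet-to-singlet matrix element of $\vec\Delta\cdot\vec K$, squared and averaged over the deuteron spin, is $4K^2/3$.
The average of $K^2$ over the direction of $\vec k$ is $2k^2h/3$, where
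\begin{equation}
	h=1+\tfrac12\left[1-(1+\epsilon)\beta^2\right]^2\geq1\,.
\end{equation}
With the density of final states $mk/4\pi^2$, the golden rule yields
\begin{align}
	\sigma_1&=\frac{2\pi}{\beta}\,\frac{g_1^2}{8\omega}\,\frac{\omega^2\psi^2}{m^2}\,\frac{8k^2h}{9}\,\frac{mk}{4\pi^2}\nonumber\\
	&=\frac{2}{9}\,g_1^2\,\frac{C^2k^3}{m^3\omega}\,(1-\epsilon)^2\,\frac{h}{\beta}\,.
	\label{eq:sigma1}
\end{align}

The deuteron has $C=0.885$~fm$^{-1/2}$, and normalising $u$ gives $\Lambda=1.375$~fm$^{-1}$ and $\epsilon=0.067$.
Hence
\begin{equation}
	\sigma_1\geq1.11\times10^{-3}\,g_1^2/\beta\,.
	\label{eq:sigma1num}
\end{equation}
As a check, the same wavefunctions give an E1 photodisintegration cross section $e^2C^2k^3/3(m\omega)^3\simeq2.3$~mb, close to its measured value.
We expect corrections to \eqref{eq:sigma1num} of order 10\% from the D state and the final-state interaction.
The factor $1/\beta$ cancels the factor $\beta$ in \eqref{eq:phiP}, so the isoscalar signal does not fade as $m_a$ approaches $\omega$.

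\textbf{Data analysis.}
SNO detected neutrons after they had thermalised, so it counted axion-induced breakups as neutral-current events \cite{BHL}.
If $R_a$ is the axion-induced rate per deuteron, the flux inferred by SNO exceeds the true ${}^8$B flux $\phi_B$ by \cite{Grifols,BHL}
\begin{equation}
	x\equiv\phi_{SNO}-\phi_B=R_a/\langle\sigma_{NC}\rangle\,,
\end{equation}
where $\langle\sigma_{NC}\rangle\simeq4.8\times10^{-43}$~cm$^2$ is the spectrum-averaged neutral-current cross section \cite{Nakamura}.
We quote ${}^8$B fluxes in units of $10^6$~cm$^{-2}$s$^{-1}$.
The combined SNO fit, which leaves the survival probability free, gives $\phi_{SNO}=5.25\pm0.20$ \cite{SNO}.

Reference~\cite{BHL} used the solar model value $\phi_B=5.60\pm0.66$, whose error dominates the comparison.
We instead determine $\phi_B$ from neutrino data that involve no neutrons from the Sun's flux, as is done in searches for sterile neutrinos \cite{BGP}.
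Super-Kamiokande measures an elastic scattering flux $\phi_{ES}=2.336\pm0.011\pm0.043$ \cite{SK}.
With standard three-flavour oscillations,
\begin{equation}
	\phi_{ES}=\phi_B\left[\zeta+(1-\zeta)\overline P\,\right],
\end{equation}
where $\zeta=0.155\pm0.003$ is the ratio of the $\nu_{\mu,\tau}$ and $\nu_e$ cross sections and $\overline P$ is the mean survival probability.
By day,
\begin{align}
	P(E)&=\tfrac12c_{13}^4\left(1+\cos2\theta_{12}\cos2\theta_m\right)+s_{13}^4\,,\nonumber\\
	\cot2\theta_m&=\frac{\cos2\theta_{12}-2EVc_{13}^2/\Delta m_{21}^2}{\sin2\theta_{12}}\,,
\end{align}
with $s_{13}^2=0.0222$ and a mean matter potential $V=6.8\times10^{-12}$~eV at production \cite{HLS}.

JUNO finds $\sin^2\theta_{12}=0.3036\pm0.0064$ and $\Delta m^2_{21}=(7.39\pm0.08)\times10^{-5}$~eV$^2$ from reactor antineutrinos \cite{JUNO}.
These give $P=0.350$, $0.321$ and $0.309$ at 7, 10 and 13~MeV.
Since $P$ varies so slowly, only rough moments of the detected neutrino spectrum are needed.
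We take a mean energy of $9.7\pm0.7$~MeV and a spread of 2~MeV, for which quadratic interpolation gives $0.327$.
Regeneration in the Earth adds $0.005$ on average.
Thus $\overline P=0.332\pm0.005\pm0.005$, where the errors come from $\theta_{12}$ and the mean energy, and
\begin{equation}
	\phi_B=5.36\pm0.13\,,\qquad x=-0.11\pm0.24\,.
\end{equation}
A Gaussian likelihood with a flat prior on $x\geq0$ gives $x<0.40$ at 95\% C.L., or
\begin{equation}
	R_a<1.9\times10^{-37}\ \mathrm{s}^{-1}\,.
	\label{eq:Rlimit}
\end{equation}
The same prescription with the solar model flux gives $x<1.14$, which is weaker by a factor of 2.9.

The S-wave flux \eqref{eq:phiS} and the cross section \eqref{eq:sigma3} give $R_a=3.38\times10^{-18}g_3^4\beta^4$~s$^{-1}$, and so
\begin{equation}
	|g_3|<1.5\times10^{-5}\,\beta^{-1}\ \mathrm{GeV}^{-1}\,.
	\label{eq:g3}
\end{equation}
The nuclear input here is that of Ref.~\cite{BHL}, and $x<1.14$ reproduces their limit of $2.0\times10^{-5}$~GeV$^{-1}$.
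Any revision of that input rescales both numbers equally.

For general couplings we discard the S-wave flux altogether, so that nothing depends on a possible cancellation in its amplitude.
Equations~\eqref{eq:phiP}, \eqref{eq:sigma3} and \eqref{eq:sigma1num} give $R_a\geq1.92\times10^{-24}\,Q$~s$^{-1}$, and \eqref{eq:Rlimit} becomes
\begin{equation}
	Q\equiv\left(g_1^2+2g_{ap}^2\right)\left(g_1^2+275\,\beta^2g_3^2\right)<9.9\times10^{-14}\,.
	\label{eq:Q}
\end{equation}
For equal couplings $Q=3g_1^4$, and therefore
\begin{equation}
	|g_1|<4.3\times10^{-4}\ \mathrm{GeV}^{-1}\qquad(m_a<5.48\ \mathrm{MeV})\,.
	\label{eq:g1}
\end{equation}
This lies below the reactor limit \cite{LLS} by a factor of more than 300.

Now let $g=\max(|g_{an}|,|g_{ap}|)$ and $t=g_3/g_1$.
For $m_a\leq5$~MeV we have $275\beta^2\geq47$, so that
\begin{equation}
	\frac{Q}{g^4}\geq\frac{\left[1+2(1-t)^2\right]\left(1+47t^2\right)}{(1+|t|)^4}>2.5\,,
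\end{equation}
where the minimum of 2.56 is reached near $t=0.065$.
For any ratio of the couplings it follows that
\begin{equation}
	|g_{an}|,\,|g_{ap}|<4.5\times10^{-4}\ \mathrm{GeV}^{-1}\,.
	\label{eq:any}
\end{equation}
The confidence level refers to the neutrino measurements.
Because the rate is quartic in the couplings, the factor of two assigned to $\phi_P$ moves \eqref{eq:g1} and \eqref{eq:any} by 19\%.

A line from the CNO cycle \cite{Massarczyk} provides a check that does not use Wigner symmetry.
About 8\% of ${}^{14}$N$(p,\gamma)$ captures feed the 6.18~MeV level of ${}^{15}$O \cite{SF2}, which decays by flipping the spin of a neutron hole.
Treated as a single-hole transition, it has $\Gamma_a/\Gamma_\gamma=g_{an}^2m^2/(2e^2\mu_n^2)=1.3\,g_{an}^2$ for a light axion, with $\mu_n=-1.91$.
The ${}^{15}$O neutrino flux of $2\times10^8$~cm$^{-2}$s$^{-1}$ \cite{B16} then implies an axion flux of $2\times10^7g_{an}^2$~cm$^{-2}$s$^{-1}$.
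At this energy \eqref{eq:sigma1} gives $\sigma_1=1.3\times10^{-3}g_1^2$, so this line alone yields $|g_1|\lesssim4\times10^{-4}$.
We have not added it to the signal.

It remains to ask how large the couplings can be before the Sun absorbs the signal.
Earlier analyses stopped at $10^{-3}$~GeV$^{-1}$ \cite{RS,BHL,Haxton}, and all the limits above lie below that value.
The following estimate shows that the exclusion continues well beyond it, because only a small part of the flux has to escape.

The abundant nuclei ${}^4$He, ${}^{12}$C, ${}^{14}$N, ${}^{16}$O, ${}^{20}$Ne, ${}^{24}$Mg, ${}^{28}$Si and ${}^{32}$S have neither a level nor an open channel at the line energy.
Breakup of ${}^3$He is at threshold and Coulomb suppressed, and $a+p\to p+\gamma$ has a cross section below $10^{-6}g^2$ for a light axion \cite{LLS}.
The remaining nuclei, mostly iron but including ${}^{13}$C and ${}^{17}$O, number about $7\times10^{-5}$ per nucleon.
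Write their mean cross section, averaged over the line, as $sg^2$.
A column density $\Sigma$ in g\,cm$^{-2}$ then has mean optical depth
\begin{equation}
	\tau=1.64\times10^{-8}\,s\,\Sigma\,g^2\,,
\end{equation}
and by convexity the transmitted fraction is at least $e^{-\tau}$.

The operator $O_+$ gives $s=(\pi q/12)\,dB/dE$, where $B$ is the spin transition strength.
The whole single-particle strength of iron, $B\simeq27$, spread over 4~MeV corresponds to $s\simeq10$.
This is pessimistic, since most of that strength lies well above 5.5~MeV.
Even so, the attenuation at the limit \eqref{eq:any} is at most about 10\%, which shifts that limit by 3\%.

At larger couplings we keep only a fraction $F$ of the axions, chosen to cross little matter.
A coupling is excluded if
\begin{equation}
	F\left(g/4.5\times10^{-4}\right)^4>e^{\tau}\,.
	\label{eq:ceiling}
\end{equation}
Table~\ref{tab:ceiling} shows three choices, each restricted to daytime so that the Earth does not intervene.
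The first keeps all axions emitted into the outward hemisphere.
The others keep those produced beyond a radius $r_0$ and within $60^\circ$ of the outward direction.
At $r_0=0.3R_\odot$ and $0.5R_\odot$ the densities are about 12 and 1.35~g\,cm$^{-3}$, with a scale height of $0.1R_\odot$, and the temperatures are $6.8\times10^6$ and $3.9\times10^6$~K \cite{BP}.
The standard $pp$ rate \cite{CF} then places about $3\times10^{-3}$ and $4\times10^{-6}$ of all reactions beyond these radii.

\begin{table}[t]
	\caption{Couplings $g$, in GeV$^{-1}$, that satisfy \eqref{eq:ceiling} for two values of the absorption strength $s$. The column density $\Sigma$ is in g\,cm$^{-2}$.}
	\label{tab:ceiling}
	\begin{ruledtabular}
	\begin{tabular}{ccccc}
		$r_0/R_\odot$ & $F$ & $\Sigma$ & $s=10$ & $s=1$\\
		\hline
		0   & 0.25 & $1.5\times10^{12}$ & 0.0007--0.006 & 0.0007--0.024\\
		0.3 & $4\times10^{-4}$ & $1.7\times10^{11}$ & 0.0035--0.015 & 0.0032--0.066\\
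		0.5 & $5\times10^{-7}$ & $2\times10^{10}$ & none & 0.018--0.16
	\end{tabular}
	\end{ruledtabular}
\end{table}

The ranges overlap, so the exclusion extends to $g\simeq0.015$ for $s=10$.
For $s=1$ it extends to $g\simeq0.16$, about where the isoscalar reactor limit begins.
An accidental resonance could raise the line average, but a level in iron has less than a quarter of the Doppler width of the emitted line and would remove only part of it.
These upper edges are estimates, as we have not calculated $s$ level by level.

\textbf{Conclusions and discussion.}
SNO constrains the neutron and proton couplings separately, with no assumption about their ratio.
P-wave capture in the Sun emits axions for every nonzero pair of couplings, and breakup into ${}^1P_1$ makes the deuteron sensitive to the combination that the usual spin-flip transition misses.
The result is $|g_{an}|,|g_{ap}|<4.5\times10^{-4}$~GeV$^{-1}$ for masses up to 5~MeV.
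For equal couplings the limit holds to the kinematic endpoint.
Above the reach of the resonant searches it improves on the best laboratory limit we know of by more than a factor of 300.

The gain in the isovector direction is modest, from $2\times10^{-5}$ to $1.5\times10^{-5}$~GeV$^{-1}$, and it assumes standard neutrino oscillations.
The error is now dominated by the SNO measurement itself, so better knowledge of the ${}^8$B flux can improve it only slightly.

The isoscalar limit has more room to improve.
Tensor forces allow isoscalar emission in S-wave capture, which we have left out and which can only add to the flux.
A three-body calculation with realistic forces would supply this term and remove the reliance on Wigner symmetry.
Applying \eqref{eq:sigma1} to the reactor heavy-water data analysed in Ref.~\cite{LLS} would also give a limit at large isoscalar couplings that is independent of the solar opacity.

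\begin{thebibliography}{99}
\bibitem{PQ} R.~D.~Peccei and H.~R.~Quinn, Phys. Rev. Lett. \textbf{38}, 1440 (1977).
\bibitem{Weinberg} S.~Weinberg, Phys. Rev. Lett. \textbf{40}, 223 (1978).
\bibitem{Wilczek} F.~Wilczek, Phys. Rev. Lett. \textbf{40}, 279 (1978).
\bibitem{Engel} J.~Engel, D.~Seckel and A.~C.~Hayes, Phys. Rev. Lett. \textbf{65}, 960 (1990).
\bibitem{Lella} A.~Lella \textit{et al.}, Phys. Rev. D \textbf{109}, 023001 (2024).
\bibitem{Haxton} W.~C.~Haxton, X.~Liu, A.~Ray and E.~Rule, arXiv:2604.26004.
\bibitem{Kr} A.~V.~Derbin \textit{et al.}, arXiv:1711.03354.
\bibitem{NEON} S.~H.~Lee \textit{et al.}, arXiv:2612.04861.
\bibitem{Li7} M.~Krcmar \textit{et al.}, Phys. Rev. D \textbf{64}, 115016 (2001); P.~Belli \textit{et al.}, Phys. Lett. B \textbf{711}, 41 (2012).
\bibitem{BHL} A.~Bhusal, N.~Houston and T.~Li, Phys. Rev. Lett. \textbf{126}, 091601 (2021), arXiv:2004.02733.
\bibitem{RS} G.~Raffelt and L.~Stodolsky, Phys. Lett. B \textbf{119}, 323 (1982).
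\bibitem{LLS} H.~Li, Z.~Liu and N.~Song, arXiv:2612.18856.
\bibitem{Donnelly} T.~W.~Donnelly, S.~J.~Freedman, R.~S.~Lytel, R.~D.~Peccei and M.~Schwartz, Phys. Rev. D \textbf{18}, 1607 (1978).
\bibitem{Schmid} G.~J.~Schmid \textit{et al.}, Phys. Rev. C \textbf{56}, 2565 (1997).
\bibitem{Borexino} G.~Bellini \textit{et al.} (Borexino), Phys. Rev. D \textbf{85}, 092003 (2012).
\bibitem{Wigner} E.~Wigner, Phys. Rev. \textbf{51}, 106 (1937).
\bibitem{Viviani} M.~Viviani \textit{et al.}, Phys. Rev. C \textbf{61}, 064001 (2000), arXiv:nucl-th/9911051.
\bibitem{Brida} I.~Brida, S.~C.~Pieper and R.~B.~Wiringa, Phys. Rev. C \textbf{84}, 024319 (2011).
\bibitem{Grifols} J.~A.~Grifols, E.~Mass\'o and S.~Mohanty, Phys. Lett. B \textbf{587}, 184 (2004).
\bibitem{Nakamura} S.~Nakamura, T.~Sato, V.~Gudkov and K.~Kubodera, Phys. Rev. C \textbf{63}, 034617 (2001).
\bibitem{SNO} B.~Aharmim \textit{et al.} (SNO), Phys. Rev. C \textbf{88}, 025501 (2013).
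\bibitem{BGP} J.~N.~Bahcall, M.~C.~Gonzalez-Garcia and C.~Pe\~na-Garay, Phys. Rev. C \textbf{66}, 035802 (2002).
\bibitem{SK} K.~Abe \textit{et al.} (Super-Kamiokande), Phys. Rev. D \textbf{109}, 092001 (2024), arXiv:2312.12907.
\bibitem{JUNO} JUNO Collaboration, arXiv:2609.37895. We use the 207.2-day values as quoted by M.~Beccaria and C.~A.~Ternes, arXiv:2606.13362.
\bibitem{HLS} P.~C.~de~Holanda, W.~Liao and A.~Yu.~Smirnov, Nucl. Phys. B \textbf{702}, 307 (2004).
\bibitem{Massarczyk} Axion emission in the CNO cycle was studied by R.~Massarczyk, P.-H.~Chu and S.~R.~Elliott, Phys. Rev. D \textbf{105}, 015031 (2022).
\bibitem{SF2} E.~G.~Adelberger \textit{et al.}, Rev. Mod. Phys. \textbf{83}, 195 (2011).
\bibitem{B16} N.~Vinyoles \textit{et al.}, Astrophys. J. \textbf{835}, 202 (2017).
\bibitem{BP} J.~N.~Bahcall, M.~H.~Pinsonneault and S.~Basu, Astrophys. J. \textbf{555}, 990 (2001).
\bibitem{CF} G.~R.~Caughlan and W.~A.~Fowler, At. Data Nucl. Data Tables \textbf{40}, 283 (1988).
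\end{thebibliography}

\end{document}
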